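\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[left=2.9cm,right=2.9cm,top=2.8cm,bottom=2.8cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathcal C}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\title[Normalized solutions without global conditions]{Positive normalized solutions to the Kirchhoff equation with mass super-critical nonlinearities of Berestycki--Lions type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the problem
$$-\Big(a+b\int_{\R^N}|\nabla u|^2dx\Big)\Delta u+\lambda u=g(u)\ \hbox{ in }\R^N,\qquad \int_{\R^N}u^2dx=c,$$
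where $a>0$, $b\ge0$ and $1\le N\le 3$. We find a positive solution for every $c>0$, assuming only that $g$ is continuous, Sobolev subcritical, and mass super-critical at zero and at infinity. No Ambrosetti--Rabinowitz condition, monotonicity, sign condition or power-like behavior is required. We also treat Sobolev critical growth in $\R^3$ and, for $b=0$, all higher dimensions. Under a weak monotonicity condition the solution is a ground state. For $N\geq2$ we show by an example that the Ambrosetti--Rabinowitz condition alone does not imply the existence of a positive ground state.
\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with pairs $(\lambda,u)\in\R\times H^1(\R^N)$ which solve the Kirchhoff equation
\begin{equation}\label{eq}
-\Big(a+b\int_{\R^N}|\nabla u|^2dx\Big)\Delta u+\lambda u=g(u)\quad\hbox{in }\R^N
\end{equation}
and have the prescribed mass
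\begin{equation}\label{mass}
\int_{\R^N}u^2dx=c.
\end{equation}
We always assume that $a,c>0$, and that either $b>0$ and $1\le N\le3$, or $b=0$ and $N\ge1$.

Equation \eqref{eq} goes back to Kirchhoff's model of a vibrating string \cite{Ki}. When the frequency $\lambda$ is fixed, a dilation reduces it to a scalar field equation \cite{Az}. The theory of Berestycki and Lions \cite{BL} then gives a positive solution with essentially no assumption on $g$ away from zero and infinity. Our aim is a theorem of the same kind for the fixed mass problem in the mass super-critical case.

Solutions of \eqref{eq}--\eqref{mass} are the critical points on $S_c:=\{u\in H^1(\R^N):\|u\|_2^2=c\}$ of
$$I[u]:=A(K[u])-\int_{\R^N}G(u)dx,$$
where $K[u]:=\|\nabla u\|_2^2$, $A(k):=\frac a2k+\frac b4k^2$ and $G(s):=\int_0^sg(t)dt$. The mass critical exponent is
$$p:=2+\frac{4\ell}{N},\qquad\hbox{where }\ell:=2\hbox{ if }b>0,\quad \ell:=1\hbox{ if }b=0.$$

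\begin{definition}
A solution of \eqref{eq}--\eqref{mass} is a ground state if it minimizes $I$ among all solutions of \eqref{eq}--\eqref{mass}, with arbitrary $\lambda\in\R$.
\end{definition}

For $b>0$, pure powers were studied by Ye \cite{Ye} and by Zeng and Zhang \cite{ZZ}. He, Lv, Zhang and Zhong \cite[Theorem 2.1]{HLZZ} obtained a positive radial ground state for every $c>0$ under the following conditions, where $\tilde G(s):=\frac12g(s)s-G(s)$.
\begin{itemize}
\item[(G1)] $g$ is continuous and odd.
\item[(G2)] $0<\alpha G(s)\le g(s)s\le\beta G(s)$ for $s\ne0$, where $p<\alpha\le\beta<2^*$.
\item[(G3)] $\tilde G\in C^1$ and $\tilde G'(s)s\ge\alpha\tilde G(s)$ for all $s$.
\end{itemize}
These are modelled on the work of Jeanjean \cite{Je} for $b=0$. In that case Jeanjean and Lu \cite{JL} replaced the Ambrosetti--Rabinowitz condition (G2) by conditions at zero and at infinity, but required $\tilde G(s)/s^p$ to be strictly increasing on $(0,\infty)$; see also Bieganowski and Mederski \cite{BM}. Hu and Sun \cite{HS} extended the results of \cite{JL} to the Kirchhoff equation in $\R^3$. For Sobolev critical growth we refer to \cite{CT,HS,LLY,ZZZ}.

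A second line of work replaces such global inequalities by exact power asymptotics. Using the global branch approach of \cite{JZZ}, Zeng, Zhang, Zhang and Zhong \cite{ZZZZ} found positive solutions when $g$ is positive and $C^1$, $g'$ is asymptotic to a power at zero and at infinity, and a Liouville property holds. For $b=0$ and $N=2,3$, Cingolani, Gallo and Tanaka \cite[Theorem 1.2]{CGT} recently treated continuous, possibly sign-changing, $g$ which are asymptotic to suitable powers at both ends.

We show that neither kind of hypothesis is needed for existence. In particular, for $b=0$ the monotonicity condition of \cite{JL} can be deleted if one asks for a positive solution. For ground states the situation is different: when $N\ge2$, conditions (G1) and (G2) do not imply that a positive ground state exists.

The main difficulty is to find a bounded Palais--Smale sequence, since the Pohozaev identity no longer gives a bound. We work on the convex set
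$$\C_c:=\{u\in\C:\|u\|_2^2\le c\},\qquad \C:=\{u\in H^1(\R^N):u\ge0\hbox{ is radial and nonincreasing}\},$$
with the mountain pass level
$$m_c:=\inf_{\gamma\in\Gamma_c}\max_{t\in[0,1]}I[\gamma(t)],\qquad\Gamma_c:=\{\gamma\in C([0,1],\C_c):\gamma(0)=0,\ I[\gamma(1)]<0\}.$$
We prove that the \emph{potential well} $\Omega$, that is, the path component of $0$ in $\{u\in\C_c:I[u]<m_c\}$, is bounded. Otherwise a slightly penalized functional would have local minimizers in $\Omega$ with arbitrarily large gradient. We exclude these by deformations along which both $\int u^2$ and $\int G(u)$ are affine, so that the second variation exists and does not involve $g$.

Several ingredients have precedents. The relaxed constraint $\|u\|_2^2\le c$ comes from \cite{BM}, and cones of monotone functions were used as constraints by Serra and Tilli \cite{ST}. Our second variation inequality is a constrained, nonlocal version of the one of Cabr\'e and Capella \cite{CC} for stable radial solutions. Second order information enters mass super-critical problems in a different way in \cite{BCJS}.

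The results are stated in Section \ref{s2}, and Section \ref{s3} contains the preliminaries. We bound $\Omega$ in Section \ref{s4} and prove the existence theorems in Sections \ref{s5} and \ref{s6}. Section \ref{s7} deals with ground states.

We write $\|\cdot\|_q$ for the $L^q$-norm, $\|\cdot\|$ for the $H^1$-norm and $r=|x|$. Integrals without a domain are over $\R^N$, and $C$ denotes positive constants. As usual, $2^*=\frac{2N}{N-2}$ for $N\ge3$ and $2^*=\infty$ for $N\le2$.

\section{Statement of results}\label{s2}

Our assumptions are the following.
\begin{itemize}
\item[(H1)] $g:\R\to\R$ is continuous and odd, and $\lim_{s\to0^+}g(s)/s^{1+4/N}=0$.
\item[(H2)] If $N\ge3$, then $\lim_{s\to\infty}g(s)/s^{2^*-1}=0$. If $N=2$, then $\lim_{s\to\infty}g(s)e^{-\gamma s^2}=0$ for all $\gamma>0$.
\item[(H3)] $\limsup_{s\to\infty}G(s)/s^p=+\infty$ and $\liminf_{s\to\infty}G(s)/s^p>-\infty$.
\end{itemize}
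For positive solutions, oddness is only a convention.

\begin{theorem}\label{t1}
Let $1\le N\le3$, $a>0$, $b\ge0$, and assume (H1)--(H3). Then for every $c>0$, problem \eqref{eq}--\eqref{mass} has a solution $(\lambda_c,u_c)$ such that $\lambda_c>0$, $u_c$ is positive, radial and nonincreasing, and $I[u_c]=m_c>0$.

If $b=0$, the same holds for $N\ge4$, provided that $-a\Delta u=g(u)$ has no positive solution in $\C$.
\end{theorem}

The last proviso holds if $N=4$ and $g\ge0$ near $0^+$, or if $g(s)s<2^*G(s)$ for $s>0$; see Lemma \ref{l4}. The theorem applies, for instance, to $g(s)=s^{q-1}(1+2\sin s)$, $s\geq0$, with $p<q<2^*$. Note also that the exponent at zero is $2+\frac4N$, even when $b>0$.

The method extends to Sobolev critical growth.

\begin{theorem}\label{t2}
Let $N=3$, $a>0$, $b\ge0$. Assume (H1) and
\begin{equation}\label{crit}
\lim_{s\to\infty}\frac{g(s)}{s^5}=\mu\in(0,\infty),\qquad\liminf_{s\to\infty}\frac{G(s)-\mu s^6/6}{s^3}>0.
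\end{equation}
Then for every $c>0$, problem \eqref{eq}--\eqref{mass} has a positive, radial, nonincreasing solution with $\lambda>0$.
\end{theorem}

\begin{remark}\rm
None of the three exponents in (H1)--(H3) can be improved.
\begin{itemize}
\item[(i)] If $b>0$ and $g(s)=s^{1+4/N}+s^{q-1}$ with $p<q<2^*$, there is no positive solution for large $c$ \cite[Theorem 1.2 (7)]{ZZZZ}.
\item[(ii)] If $N=3$ and $g(s)=s^5$, then \eqref{poh} below gives $\lambda=0$. By Lemma \ref{l4} there is no solution in $\C\setminus\{0\}$.
\item[(iii)] If (H1) holds and $g(s)=O(s^{p-1})$ at infinity, then \eqref{poh} and the Gagliardo--Nirenberg inequality give $aK+bK^2\le C(c^{2/N}K+c^{p/2-\ell}K^\ell)$ for $K=K[u]$. So there is no solution for small $c$.
\end{itemize}
\end{remark}

We turn to ground states. Conditions (G1)--(G3) imply (H1)--(H3) and the monotonicity in (i) below, so the next result contains \cite[Theorem 2.1]{HLZZ}.

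\begin{theorem}\label{t3}
\begin{itemize}
\item[(i)] In the setting of Theorem \ref{t1}, suppose that $\tilde G(s)/s^p$ is nondecreasing on $(0,\infty)$. Then $u_c$ is a ground state.
\item[(ii)] If $N=1$ and (G1), (G2) hold, there is a positive even ground state for every $c>0$.
\end{itemize}
\end{theorem}

Jeanjean and Lu \cite[Remark 1.1]{JL} observed that some monotonicity condition appears necessary in the study of ground states. For positive ground states we confirm that (G3) cannot simply be dropped.

\begin{theorem}\label{t4}
Let $a,c>0$, and let $b>0$, $N\in\{2,3\}$, or $b=0$, $N\ge2$. There is $g\in C^1(\R)$ satisfying (G1) and (G2) for which \eqref{eq}--\eqref{mass} has a sign-changing radial solution $u$ with
$$I[u]<\inf\{I[v]:v\hbox{ is a positive solution of \eqref{eq}--\eqref{mass} for some }\lambda\in\R\}.$$
In particular, there is no positive ground state.
\end{theorem}

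We do not decide whether a possibly sign-changing ground state always exists under (G1) and (G2) when $N\geq2$.

\section{Preliminaries for the existence}\label{s3}

In Sections \ref{s3}--\ref{s5} we assume (H1)--(H3). Then $I\in C^1(H^1(\R^N))$, and for some $C_0>0$
\begin{equation}\label{low}
G(s)\ge-C_0(s^2+|s|^p)\quad\hbox{for all }s.
\end{equation}
By the Nehari and Pohozaev identities \cite{BL}, every solution of \eqref{eq} satisfies
\begin{equation}\label{poh}
\begin{gathered}
P[u]:=aK[u]+bK[u]^2-N\int\tilde G(u)=0,\\
\lambda\|u\|_2^2=\int\Big(NG(u)-\frac{N-2}2g(u)u\Big).
\end{gathered}
\end{equation}
The set $\C_c$ is closed and convex, and
\begin{equation}\label{decay}
u(r)\le C_N\sqrt c\,r^{-N/2}\quad\hbox{for }u\in\C_c.
\end{equation}
We put $(t\star u)(x):=t^{N/2}u(tx)$.

\begin{lemma}\label{l1}
If $u_n\in\C_c$ and $u_n\rightharpoonup u$ in $H^1$, then $g(u_n)\to g(u)$ in $H^{-1}$ and $\int G(u_n)\to\int G(u)$. Moreover, $I'$ is uniformly continuous on bounded subsets of $\C_c$.
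\end{lemma}

\begin{proof}
By \eqref{decay} and (H1), $g(u_n)$ and $g(u)$ are uniformly small in $L^2(\{r>R\})$ for large $R$. On $\{r<R\}$, (H2) and Vitali's theorem give $g(u_n)\to g(u)$ in $L^{2N/(N+2)}$ if $N\ge3$, and in $L^2$ if $N\le2$. For $N=2$ we use here the Trudinger--Moser inequality. This proves the first claim. The second follows from
$$\int\big(G(u_n)-G(u)\big)=\int_0^1\langle g(u+t(u_n-u)),u_n-u\rangle\,dt.$$
The third follows from the first, because two bounded sequences whose difference tends to zero have a common weak limit along a subsequence.
\end{proof}

\begin{lemma}\label{l2}
We have $0<m_c<\infty$. The set $\Omega$ is relatively open in $\C_c$, it contains every $u\in\overline\Omega$ with $I[u]<m_c$, and $I\ge0$ on $\Omega$.
\end{lemma}

\begin{proof}
We claim that for some $\rho_0>0$,
\begin{equation}\label{small}
\int|G(u)|\le\frac a4K[u]\quad\hbox{if }u\in\C_c,\ K[u]\le\rho_0.
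\end{equation}
Recall that $\int u^{2+4/N}\le Cc^{2/N}K[u]$. If $N=1$, then $\|u\|_\infty$ is small and (H1) suffices. If $N\ge3$, use $|G(s)|\le\eps s^{2+4/N}+C_\eps s^{2^*}$ and the Sobolev inequality. If $N=2$, use $|G(s)|\le\eps s^4+C_\eps s^5(e^{2s^2}-1)^{1/2}$, the bound $\|u\|_{10}^5\le CK[u]^2$, and the Cauchy--Schwarz and Trudinger--Moser inequalities. This proves \eqref{small}, and so $m_c\ge a\rho_0/4$.

Take $z\in\C_c$ with $z=1$ on a small ball $B$ about the origin. Take $s_n\to\infty$ with $G(s_n)/s_n^p\to\infty$, and let $t_n:=s_n^{2/N}$. By \eqref{low},
$$I[t_n\star z]\le t_n^{2\ell}\big(C-|B|\,G(s_n)/s_n^p\big)\to-\infty.$$
Hence $\Gamma_c\ne\emptyset$. The two topological claims hold because $\C_c$ is convex and $I$ is continuous. Finally, a point of $\Omega$ with $I<0$ would give a path in $\Gamma_c$ on which $I<m_c$.
\end{proof}

Next we show that $\C_c$ is a natural constraint.

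\begin{lemma}\label{l3}
Let $\sigma>0$ and $u\in\C_c\setminus\{0\}$, and suppose that $\langle-\sigma\Delta u-g(u),v-u\rangle\ge0$ for all $v\in\C_c$. Then there is $\lambda\ge0$ such that $\lambda(c-\|u\|_2^2)=0$ and
\begin{equation}\label{loc}
-\sigma\Delta u+\lambda u=g(u)\quad\hbox{in }\R^N.
\end{equation}
\end{lemma}

\begin{proof}
Define $\lambda$ by $\langle L,u\rangle=0$, where $L:=-\sigma\Delta u+\lambda u-g(u)$. Taking multiples of $u$ for $v$, we get $\lambda\ge0$, and $\lambda=0$ if $\|u\|_2^2<c$. For $z\in\C$, take $v=\|u\|_2(u+tz)/\|u+tz\|_2$, divide by $t$ and let $t\to0^+$. This gives $\langle L,z\rangle\ge0$.

Put $f(s):=g(s)-\lambda s$ and $h(r):=\int_0^rf(u(t))t^{N-1}dt$. Let $0\le\zeta\in L^2$ have compact support in $(0,\infty)$. Then $z(r):=\int_r^\infty\zeta$ belongs to $\C$, and
$$0\le\langle L,z\rangle=|S^{N-1}|\int_0^\infty\zeta\,(-\sigma r^{N-1}u'-h)\,dr.$$
Thus $-\sigma r^{N-1}u'\ge h$ a.e. If $\zeta=-u'1_{[1/R,R]}$, then also $u-z\in\C$, so $\langle L,z\rangle=0$. Hence equality holds a.e. where $u'<0$. It follows that $-\sigma r^{N-1}u'=h^+$ a.e.

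Suppose that $(r_1,r_2)$ is a component of $\{h<0\}$. On it $u$ equals a constant $s_0$, so $h(r)=f(s_0)(r^N-r_1^N)/N$. Therefore $f(s_0)<0$ and $r_2=\infty$. The latter forces $s_0=0$, which contradicts $f(0)=0$. Thus $-\sigma r^{N-1}u'=h$, which is \eqref{loc}.
\end{proof}

\begin{lemma}\label{l4}
Let $u\in\C\setminus\{0\}$ solve \eqref{loc} with $\sigma>0$ and $\lambda\ge0$. Then $u\in C^1(\R^N)$, $u>0$, and
\begin{gather}
\frac\sigma2u'(r)^2+G(u(r))-\frac\lambda2u(r)^2=\sigma(N-1)\int_r^\infty\frac{u'(t)^2}{t}dt,\label{ode}\\
\lambda\|u\|_2^2=2\int G(u)-\frac{N-2}N\sigma K[u].\label{poh2}
\end{gather}
Moreover, $\lambda>0$ in each of the following cases: $N\le3$; $N=4$ and $g\ge0$ near $0^+$; $N\geq4$ and $g(s)s<2^*G(s)$ for $s>0$. For $N=3$, all this remains true if \eqref{crit} replaces (H2).
\end{lemma}

\begin{proof}
Regularity is standard; for $N\ge3$ it follows from the Brezis--Kato theorem \cite{BK}. If $u(r_0)=0$, then $u'(r_0)=0$. Since $|g(u)|\le Cu$, Gronwall's inequality would give $u\equiv0$.

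The left side of \eqref{ode} has derivative $-\sigma(N-1)u'^2/r$ and is integrable over $\R^N$, so it tends to $0$ at infinity. This proves \eqref{ode}, and integration over $\R^N$ gives \eqref{poh2}.

Suppose that $\lambda=0$, and let $\kappa:=N(4-N)/4$. By (H1) and \eqref{decay}, $g(u)/u=o(r^{-2})$. So in the first two cases $\kappa\ge0$ and $\Delta u\le\kappa r^{-2}u$ for large $r$. Since $\Delta r^{-N/2}=\kappa r^{-2}r^{-N/2}$, the maximum principle gives $u\ge\delta r^{-N/2}$ for large $r$, with $\delta>0$. This contradicts $u\in L^2$. In the third case, \eqref{poh2} contradicts $\sigma K[u]=\int g(u)u$.
\end{proof}

We now introduce the deformations mentioned in the introduction. For $\psi\in L^\infty(0,\infty)$ put
$$\phi(r):=Nr^{-N}\int_0^r\psi(s)s^{N-1}ds,\qquad\hbox{so that}\quad\psi=\phi+\frac{r\phi'}N.$$
Let $t$ range over the open interval on which $\operatorname{ess\,inf}(1+t\psi)>0$. Then $R_t(r):=r(1+t\phi(r))^{1/N}$ satisfies $R_t^{N-1}R_t'=(1+t\psi)r^{N-1}$, and it is an increasing bi-Lipschitz map of $(0,\infty)$ onto itself. For $u\in\C$ define $u^t\in\C$ by $u^t(R_t(r)):=u(r)$.

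\begin{lemma}\label{l5}
The curve $t\mapsto u^t$ is continuous in $H^1(\R^N)$, and
$$\|u^t\|_2^2=\int(1+t\psi)u^2,\qquad\int G(u^t)=\int(1+t\psi)G(u),$$
$$k(t):=K[u^t]=\int\frac{(1+t\phi)^{2-2/N}}{1+t\psi}|\nabla u|^2.$$
In particular,
$$k'(0)=\frac1N\int\big((N-2)\phi-r\phi'\big)|\nabla u|^2,\qquad k''(0)=\frac2{N^2}\int\big((\phi+r\phi')^2-(N-1)\phi^2\big)|\nabla u|^2.$$
\end{lemma}

\begin{proof}
The formulas follow from the change of variables $R=R_t(r)$ and differentiation under the integral sign. The curve is pointwise continuous and has continuous norm, so it is continuous in $H^1$.
\end{proof}

\section{Boundedness of the potential well}\label{s4}

\begin{proposition}\label{key}
Let $M\ge m_c$. There are $\rho_1,\delta,C_1>0$, depending only on $N,a,b,c,C_0,M$, with the following property. If $\rho\ge\rho_1$ and $K[v]=\rho$ for some $v\in\Omega$, then
\begin{equation}\label{keyineq}
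G(\delta\rho^{N/4})\le C_1\rho^{Np/4}.
\end{equation}
Consequently, $\Omega$ is bounded in $H^1(\R^N)$.
\end{proposition}

\begin{proof}
By (H3), \eqref{keyineq} fails for some $\rho\ge\rho_1$. Since $\Omega$ is connected and contains $0$, the first assertion then gives $K<\rho$ on $\Omega$. So we only have to prove the first assertion. Below, $\rho$ is large, and all constants and rates of convergence as $\rho\to\infty$ depend only on the listed quantities.

\smallskip
\emph{Step 1: a local minimizer.} Put
$$\Psi(k):=A(k)+\rho^{-3/2}(k-\rho)^2,\qquad J[u]:=\Psi(K[u])-\int G(u)\ \ge I[u].$$
For large $\rho$ the function $\Psi$ is convex and increasing on $[0,\infty)$, so $\Psi\circ K$ is convex. Let $j:=\inf_\Omega J$. Then $0\le j\le J[v]=I[v]<m_c$.

Since $I\ge0$ on $\Omega$, a minimizing sequence $\{u_n\}\subset\Omega$ is bounded. We may assume that $u_n\rightharpoonup u\in\C_c$, and then $J[u]\le j$ by Lemma \ref{l1}. The same lemma gives $\int G((1-t)u_n+tu)\to\int G(u)$ uniformly for $t\in[0,1]$. By convexity,
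$$I[(1-t)u_n+tu]\le(1-t)J[u_n]+tJ[u]+o(1)\le j+o(1)<m_c$$
for large $n$ and all $t\in[0,1]$. Hence $u\in\Omega$, and $u$ is a local minimizer of $J$ on $\C_c$.

Write $K=K[u]$. We have $0\le I[u]\le M$ and $|K-\rho|\le\sqrt M\rho^{3/4}$. By Lemma \ref{l3}, $u$ solves \eqref{loc} with $\sigma=2\Psi'(K)=a+bK+o(1)$. Inserting $\int G(u)=A(K)-I[u]$ in \eqref{poh2}, we get
\begin{equation}\label{lam}
\frac{\lambda\|u\|_2^2}{\sigma\rho}\to\frac1\ell-\frac{N-2}N>0.
\end{equation}
Thus $\lambda>0$ and $\|u\|_2^2=c$. We also note that $\vartheta:=K\Psi''(K)/\Psi'(K)\to\ell-1$.

\smallskip
\emph{Step 2: the second variation.} We claim that for $N\ge2$,
\begin{equation}\label{stab}
\int\frac{|\nabla u|^2}{r}\le C\tau^2K,\qquad\hbox{where }\tau:=\frac1c\int r^{-1/2}u^2.
\end{equation}
If $\int\psi u^2=0$, then $u^t\in\C_c$, and $J[u^t]$ has a local minimum at $t=0$. By Lemma \ref{l5}, $J[u^t]-\Psi(k(t))$ is affine in $t$. Hence $k''(0)+\vartheta k'(0)^2/K\ge0$. Estimating $k'(0)^2$ by the Cauchy--Schwarz inequality, we obtain
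\begin{equation}\label{q}
\int q(\phi,r\phi')|\nabla u|^2\ge0,
\end{equation}
where
$$q(\xi,\eta):=2(\xi+\eta)^2-2(N-1)\xi^2+\vartheta\big((N-2)\xi-\eta\big)^2.$$
Either $\vartheta\to0$, or $\vartheta\to1$ and $N\in\{2,3\}$. In both cases, for large $\rho$,
$$q(1,0)=(N-2)\big(\vartheta(N-2)-2\big)\le0,\qquad q(1,-\tfrac12)=\tfrac52-2N+\vartheta(N-\tfrac32)^2\le-1.$$

For $\eps>0$ let $\phi_\eps:=\max\{r,\eps\}^{-1/2}$, $\psi_\eps:=\phi_\eps+r\phi_\eps'/N$ and $\tau_\eps:=c^{-1}\int\psi_\eps u^2$. Since $0\le\psi_\eps\le r^{-1/2}$, we have $0\le\tau_\eps\le\tau$. The pair $\phi=\phi_\eps-\tau_\eps$, $\psi=\psi_\eps-\tau_\eps$ is admissible in \eqref{q}, and
$$q(\phi,r\phi')\le-r^{-1}1_{\{r>\eps\}}+C\tau r^{-1/2}+C\tau^2.$$
The left side of \eqref{stab} is finite, because $u\in C^1$ and $N\ge2$. So \eqref{stab} follows by letting $\eps\to0$ and using Young's inequality.

\smallskip
\emph{Step 3: rescaling.} Let $w:=\rho^{-1/2}\star u$. Then $\|w\|_2^2=c$ and $K[w]\to1$. Put
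$$\omega:=\frac\lambda{\sigma\rho},\qquad G_\rho(s):=\frac{G(\rho^{N/4}s)}{\sigma\rho^{1+N/2}}.$$
The denominator $\sigma\rho^{1+N/2}$ is comparable to $\rho^{\ell+N/2}=\rho^{Np/4}$. By \eqref{lam} and \eqref{low}, we have $\omega\le C$ and $G_\rho(s)\ge-C(s^2+s^p)$. From \eqref{ode},
\begin{equation}\label{odew}
\frac12w'(r)^2+G_\rho(w(r))\le\frac\omega2w(r)^2+C(N-1)r^{-N}.
\end{equation}
We claim that there are $\delta>0$ and $r_0$, with $r_0=0$ if $N=1$ and $r_0>0$ if $N\ge2$, such that
\begin{equation}\label{nonv}
w(r_0)>\delta.
\end{equation}

If $N=1$, then $\|w\|_\infty\le C$, so \eqref{odew} gives $|w'|\le Cw$. Thus $\frac12\le K[w]\le C\int w|w'|=Cw(0)^2$, which proves the claim.

Let $N\ge2$. By \eqref{decay} and \eqref{odew}, $|w'(r)|\le Cr^{-N/2}$ for $r\ge1$. Since $w$ is monotone, for $R\ge1$ we get
$$\int_R^{2R}w'^2r^{N-1}dr\le CR^{N/2-1}\int_R^{2R}|w'|dr\le CR^{N/2-1}w(R)\le\frac CR.$$
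Summing over dyadic intervals, we find a fixed $R_0$ with $\int_{\{r<R_0\}}|\nabla w|^2\ge\frac12$. Inequality \eqref{stab} is invariant under $u\mapsto t\star u$. Applied to $w$, it gives $\int r^{-1/2}w^2\ge\delta_1$ for a fixed $\delta_1>0$.

On the other hand, $\int r^{-1}w^2\le\frac2{N-1}\|w\|_2\|\nabla w\|_2\le C$. So for $0<r_0<r_1$,
$$\delta_1\le\int r^{-1/2}w^2\le Cr_0^{1/2}+Cr_1^{N-1/2}w(r_0)^2+cr_1^{-1/2}.$$
Fixing $r_0$ small and $r_1$ large, we obtain \eqref{nonv}.

Finally, choose $r>r_0$ with $w(r)=\delta$. Then \eqref{odew} gives $G_\rho(\delta)\le C$, which is \eqref{keyineq}.
\end{proof}

\section{Proof of Theorem \ref{t1}}\label{s5}

For $u\in\C_c$ let
$$|dI|(u):=\sup\{\langle I'[u],u-v\rangle:v\in\C_c,\ \|v-u\|<1\}.$$

\begin{lemma}\label{ps}
There are $u_n\in\C_c$ with $I[u_n]\to m_c$, $|dI|(u_n)\to0$ and $\dist(u_n,\Omega)\to0$.
\end{lemma}

\begin{proof}
Otherwise there is $\eps\in(0,1)$ such that $|dI|(u)>\eps$ whenever $|I[u]-m_c|\le\eps$ and $\dist(u,\Omega)\le\eps$. By Proposition \ref{key} and Lemma \ref{l1}, there is $\tau\in(0,\eps)$ such that $\|I'[u]-I'[v]\|_{H^{-1}}\le\eps/2$ whenever $u,v\in\C_c$, $\dist(u,\Omega)\le1$ and $\|u-v\|\le\tau$. Choose $\gamma\in\Gamma_c$ with $\max I\circ\gamma<m_c+\eps\tau/2$, and let
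$$T:=\{t\in[0,1]:\dist(\gamma(t),\Omega)\le\eps,\ I[\gamma(t)]\ge m_c\}.$$
This is a compact subset of $(0,1)$. Cover it by finitely many open intervals $U_i\subset(0,1)$ for which there are $v_i\in\C_c$ such that, for $t\in U_i$,
$$\dist(\gamma(t),\Omega)<1,\qquad\|v_i-\gamma(t)\|<1,\qquad\langle I'[\gamma(t)],\gamma(t)-v_i\rangle>\eps.$$
Take continuous $\chi_i\ge0$ supported in $U_i$, with $\chi:=\sum\chi_i\le1$ and $\chi=1$ on $T$. The path
$$\tilde\gamma:=\gamma+\tau\sum_i\chi_i\,(v_i-\gamma)$$
belongs to $\Gamma_c$. It satisfies $\|\tilde\gamma-\gamma\|\le\tau$ and $I[\tilde\gamma]\le I[\gamma]-\eps\tau\chi/2$. Therefore $I[\tilde\gamma(t)]<m_c$ whenever $\tilde\gamma(t)\in\overline\Omega$. By Lemma \ref{l2}, the set $\{t:\tilde\gamma(t)\in\Omega\}$ is open and closed. It contains $0$ but not $1$, a contradiction.
\end{proof}

\begin{lemma}\label{comp}
Under the assumptions of Theorem \ref{t1}, let $\{u_n\}\subset\C_c$ be bounded, with $I[u_n]\to m>0$ and $|dI|(u_n)\to0$. Then a subsequence converges in $H^1$ to a positive solution of \eqref{eq}--\eqref{mass} with $\lambda>0$.
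\end{lemma}

\begin{proof}
We may assume that $u_n\rightharpoonup u\in\C_c$. By convexity of $\C_c$,
$$\langle I'[u_n],u_n-v\rangle\le(1+\|u_n-v\|)\,|dI|(u_n)\to0\quad\hbox{for every }v\in\C_c.$$
Taking $v=u$ and using Lemma \ref{l1}, we get $\limsup\int\nabla u_n\cdot\nabla(u_n-u)\le0$. So $\nabla u_n\to\nabla u$ in $L^2$. Hence $I[u]=m$, so $u\ne0$, and $\langle I'[u],v-u\rangle\ge0$ for all $v\in\C_c$.

By Lemma \ref{l3}, $u$ solves \eqref{eq} with $\lambda\ge0$ and $\lambda(c-\|u\|_2^2)=0$. By Lemma \ref{l4}, together with the additional hypothesis if $N\ge4$, we have $u>0$ and $\lambda>0$. Thus $\|u\|_2^2=c$, and the convergence is strong.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
The sequence of Lemma \ref{ps} is bounded by Proposition \ref{key}, so Lemma \ref{comp} applies. We note for later use that the limit $u_c$ belongs to $\overline\Omega$.
\end{proof}

\section{Proof of Theorem \ref{t2}}\label{s6}

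In this section $N=3$, and (H1) and \eqref{crit} hold. Let $S$ be the best constant in $S\|u\|_6^2\le K[u]$, and put
$$m^*:=\max_{k>0}\Big(A(k)-\frac\mu6S^{-3}k^3\Big).$$
We begin with an estimate of Brezis--Nirenberg type \cite{BN}; compare \cite{WW} for the normalized setting.

\begin{lemma}\label{thr}
There is $z\in\C_c\cap L^\infty$ with $I[z]<0$ and $\max_{0\le t\le1}I[tz]<m^*$.
\end{lemma}

\begin{proof}
Let $U_\eps:=\eps^{1/2}(\eps^2+r^2)^{-1/2}$. Then $k_0:=K[U_\eps]=S\|U_\eps\|_6^2$ does not depend on $\eps$. The function $V_\eps:=(U_\eps-\eps^{5/4})^+$ is supported in $\{r\le\eps^{-3/4}\}$. It satisfies $\|V_\eps\|_2^2\le C\eps^{1/4}$, $K[V_\eps]\le k_0$ and
$$\|V_\eps\|_6^6\ge\|U_\eps\|_6^6-6\eps^{5/4}\|U_\eps\|_5^5=S^{-3}k_0^3-C\eps^{7/4}.$$
Let $\theta(t):=A(t^2k_0)-\frac\mu6S^{-3}(t^2k_0)^3\le m^*$. Fix $0<t_0<t_1$ such that $\theta<m^*/2$ on $[0,t_0]$ and $\theta(t_1)<0$.

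By our assumptions there are $\delta,s_1>0$ with
$$G(s)-\frac\mu6s^6\ge\delta s^31_{\{s\ge s_1\}}-C\min\{s,1\}^{10/3}\quad\hbox{for }s\geq0.$$
Since $V_\eps\le\sqrt\eps/r$, we have $\int\min\{t_1V_\eps,1\}^{10/3}\le C\eps^{3/2}$. For a small fixed $\kappa>0$, we also have $V_\eps\ge\sqrt\eps/(2r)\ge s_1/t_0$ on $\{\eps<r<\kappa\sqrt\eps\}$. Hence, for some $\delta'>0$,
$$I[tV_\eps]\le\theta(t)+C\eps^{3/2}-\delta'\eps^{3/2}|\log\eps|\,1_{\{t\ge t_0\}}\quad\hbox{for }0\le t\le t_1.$$
Take $z=t_1V_\eps$ with $\eps$ small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
\emph{Step 1: truncation.} For large $n$, let $g_n$ be odd, with $g_n=g$ on $[0,n]$ and $g_n(s)=g(n)(s/n)^4$ for $s\ge n$. Then $g_n$ satisfies (H1)--(H3). Denote the associated objects by $G_n,I_n,m_n,\Omega_n$. Uniformly in $n$, we have \eqref{low} and, for every $\eps>0$,
$$|g_n(s)|\le\eps s^{7/3}+C_\eps s^5,\qquad G_n(s)\le\Big(\frac\mu6+\eps\Big)s^6+C_\eps s^2\qquad(s\geq0).$$
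By the proof of \eqref{small} and by Lemma \ref{thr}, we may assume that $m_n\to m\in(0,m^*)$.

The constants in Proposition \ref{key}, with $M=m^*$, do not depend on $n$. Fix $\rho\ge\rho_1$ for which $G$ violates \eqref{keyineq}. Then so does $G_n$ for large $n$, and hence $K<\rho$ on $\Omega_n$. So the solutions $u_n\in\overline{\Omega_n}$ given by Theorem \ref{t1} are bounded in $H^1$. By \eqref{poh2}, their multipliers $\lambda_n$ are bounded too. Along a subsequence,
$$u_n\rightharpoonup u,\qquad\lambda_n\to\lambda\ge0,\qquad K[u_n]\to K[u]+D,\qquad\int G_n(u_n)\to\int G(u)+B,$$
and $u\in\C_c$ solves \eqref{loc} with $\sigma=a+b(K[u]+D)$.

\smallskip
\emph{Step 2: the defect of compactness.} By \eqref{decay} and (H1), outside any ball about $0$ we have $g_n(u_n)\to g(u)$ in $L^2$ and $G_n(u_n)\to G(u)$ in $L^1$. Test the equation for $u_n$ with $\chi(u_n-u)$, where the smooth function $\chi\geq0$ vanishes near $0$ and equals $1$ outside a small ball. We find that $\nabla u_n\to\nabla u$ in $L^2$ outside any such ball, and that $\lambda\|u\|_2^2=\lambda c$. Comparing \eqref{poh2} for $u_n$ and for $u$ then gives $B=\sigma D/6$.

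Choose $r_n\to0$ so slowly that
\begin{equation}\label{out}
1_{\{r>r_n\}}|\nabla u_n|^2\to|\nabla u|^2,\qquad1_{\{r>r_n\}}G_n(u_n)\to G(u)\quad\hbox{in }L^1(\R^3).
\end{equation}
Then
\begin{equation}\label{in}
\int_{\{r<r_n\}}|\nabla u_n|^2\to D,\qquad\int_{\{r<r_n\}}G_n(u_n)\to B.
\end{equation}
It follows that $B\le\frac\mu6\limsup\|u_n-u\|_6^6\le\frac\mu6S^{-3}D^3$.

\smallskip
\emph{Step 3: $D=0$.} Suppose that $D>0$. Choose $v_n\in\Omega_n$ with $\|v_n-u_n\|\to0$. Then \eqref{out} and \eqref{in} also hold for $v_n$. Apply Lemma \ref{l5} to $v_n$ with
$$\psi_n=1_{\{r<r_n\}}-\tau_n,\qquad\phi_n=\min\{1,r_n^3/r^3\}-\tau_n,\qquad\tau_n:=\|v_n\|_2^{-2}\int_{\{r<r_n\}}v_n^2\to0.$$
This deformation preserves the mass. By dominated convergence, $e_n(t):=I_n[v_n^t]$ converges in $C^2_{loc}(-1,\infty)$ to
$$e(t):=A\big(K[u]+(1+t)^{1/3}D\big)-\int G(u)-(1+t)B.$$
We have $e''<0$, $e(0)=m$, $e'(0)=\sigma D/6-B=0$, $e(-1)=I[u]$ and $e(\infty)=-\infty$.

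If $I[u]<0$, choose $-1<t_-<0<t_+$ with $e(t_\pm)<0$. For large $n$, $e_n$ is concave on $[t_-,t_+]$ and negative at both ends. By concavity, $e_n\le e_n(0)<m_n$ on one of the intervals $[t_-,0]$ and $[0,t_+]$. So $\Omega_n$ contains a point with $I_n<0$, contrary to Lemma \ref{l2}.

Hence $I[u]\ge0$. Since $A$ is superadditive,
$$m=\max e\ge I[u]+\max_{s>0}\big(A(sD)-s^3B\big)\ge m^*,$$
which is again a contradiction.

Thus $D=B=0$, so $u$ solves \eqref{eq} and $I[u]=m>0$. By Lemma \ref{l4}, $u>0$ and $\lambda>0$. Therefore $\|u\|_2^2=c$.
\end{proof}

\section{Ground states}\label{s7}

\subsection{Proof of Theorem \ref{t3}}
(i) Since $(G(s)/s^2)'=2\tilde G(s)/s^3$, l'H\^opital's rule shows that $G(s)/s^p$ has a limit at infinity. By (H3) this limit is $+\infty$.

Let $v$ solve \eqref{eq}--\eqref{mass}, so that $P[v]=0$. We use the fiber map as in \cite{Je,HLZZ}. We have $t\frac d{dt}I[t\star v]=P[t\star v]$, and
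$$t^{-2\ell}P[t\star v]=at^{2-2\ell}K[v]+bK[v]^2-N\int_{\{v\ne0\}}\frac{\tilde G(t^{N/2}v)}{|t^{N/2}v|^p}|v|^p$$
is nonincreasing in $t$. Let $v^*\in\C_c$ be the symmetric decreasing rearrangement of $|v|$. Then
$$I[t\star v^*]\le I[t\star v]\le I[v]\quad\hbox{for all }t>0.$$
By \eqref{low} and Fatou's lemma, $I[t\star v^*]\to-\infty$ as $t\to\infty$. By \eqref{small}, $I<m_c$ on the segment from $0$ to $t_0\star v^*$ if $t_0$ is small. Joining this segment to the fiber gives a path in $\Gamma_c$. Hence $I[v]\ge m_c=I[u_c]$.

(ii) Solutions exist by Theorem \ref{t1}. Let $v$ be any solution. By \eqref{poh}, (G2) and the Gagliardo--Nirenberg inequality, we have $\lambda>0$, $K[v]\ge\delta$ and
$$I[v]=I[v]-\frac2{\alpha-2}P[v]\ge\delta K[v],$$
where $\delta>0$ does not depend on $v$.

Moreover, $\sigma v'^2=\lambda v^2-2G(v)$ with $\sigma=a+bK[v]$. So $v$ has no zero, and we may take $v>0$. At each critical point, $\sigma vv''=2G(v)-g(v)v<0$. Hence $v$ has exactly one critical point, and the first order equation shows that $v$ is even about it. After a translation, $v\in\C_c$. Since $\langle I'[v],z-v\rangle=\lambda(c-\int vz)\ge0$ for $z\in\C_c$, we have $|dI|(v)=0$. Now apply Lemma \ref{comp} to a minimizing sequence of solutions. \qed

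\subsection{Proof of Theorem \ref{t4}}
We take $g$ to be almost mass critical for $|s|\ge1$. Solutions with very small energy then exist only near the masses of the bound states of the mass critical equation, and we use the mass of a sign-changing bound state.

Fix $\nu>0$ with $p+2\nu<2^*$. For $0\le\eps\le\nu$, define $g_\eps=G_\eps'\in C^1(\R)$ by $G_\eps(0)=0$ and
$$G_\eps(s):=\frac{|s|^{p+\eps}}p\exp\Big(-\nu\int_{|s|}^\infty\frac{(1-t)_+^2}tdt\Big).$$
Then $G_\eps(s)\le C|s|^{p+\nu}$ and
$$g_\eps(s)s=\big(p+\eps+\nu(1-|s|)_+^2\big)G_\eps(s).$$
So (G1) and (G2) hold for $\eps>0$. Consider
\begin{equation}\label{aux}
-\sigma\Delta u+\lambda u=g_\eps(u),\qquad\sigma=\eps+K[u]^{\ell-1}.
\end{equation}
This is \eqref{eq} with coefficients $(a',b')=(\eps,1)$ if $\ell=2$, and $(a',b')=(1+\eps,0)$ if $\ell=1$. Let $I_\eps$ be its energy.

By \eqref{poh}, for nontrivial solutions the quantities $\sigma K[u]$, $\int G_\eps(u)$ and $\lambda\|u\|_2^2$ are positive and comparable, uniformly in $\eps$. Subtracting $P[u]/(2\ell)$ from the energy, we get
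\begin{equation}\label{en}
I_\eps[u]=\frac{\ell-1}{2\ell}\eps K[u]+\frac1{p-2}\int\big(\eps+\nu(1-|u|)_+^2\big)G_\eps(u).
\end{equation}

\smallskip
\emph{Step 1: the limit equation.} Write $u(x)=\lambda^{1/(p-2)}w(\sqrt{\lambda/\sigma}\,x)$ and $y:=\sigma\lambda^{1/\ell-1}$. Then
\begin{equation}\label{sc}
\|u\|_2^2=y^{N/2}\|w\|_2^2,\qquad K[u]=\lambda^{1/\ell}y^{N/2-1}K[w].
\end{equation}
With $F(s):=\lambda^{-p/(p-2)}G_\eps(\lambda^{1/(p-2)}s)$, problem \eqref{aux} is equivalent to
\begin{equation}\label{w}
-\Delta w+w=F'(w),\qquad y=\eps\lambda^{1/\ell-1}+\big(y^{N/2-1}K[w]\big)^{\ell-1}.
\end{equation}
For $w\neq0$, the second equation has exactly one root $y>0$.

Suppose that $\lambda_n\to\infty$ and $\eps_n\lambda_n\to0$. The corresponding functions $F_n$ satisfy
\begin{equation}\label{F}
\frac{|s|^p-s^2}p\le F_n(s)\le\frac{F_n'(s)s}p\le C(|s|^p+|s|^{p+\nu}),
\end{equation}
$F_n\geq0$, and $F_n'(s)\to|s|^{p-2}s$ locally uniformly. Let $w_n$ be nontrivial radial solutions of \eqref{w} which are bounded in $H^1$. By \eqref{F}, they are bounded away from $0$ in $H^1$. By the compactness of the radial embeddings, a subsequence converges in $H^1$ to a nontrivial solution of
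\begin{equation}\label{lim}
-\Delta W+W=|W|^{p-2}W.
\end{equation}
By \eqref{sc} and \eqref{w}, the masses $\|u_n\|_2^2$ then converge to
$$\mathfrak c(W):=\begin{cases}K[W]^{N/(4-N)}\|W\|_2^2&\hbox{if }\ell=2,\\ \|W\|_2^2&\hbox{if }\ell=1.\end{cases}$$
By the Nehari and Pohozaev identities, $K[W]$ and $\|W\|_2^2$ are fixed positive multiples of the action $\frac12\|W\|^2-\frac1p\|W\|_p^p$. So $\mathfrak c(W)$ is a strictly increasing function of the action. Let $Q$ be the positive radial solution of \eqref{lim}, which is unique by \cite{Kw}.

\smallskip
\emph{Step 2: solutions with small energy.} Take $\lambda_n=n$ and $\eps_n=n^{-2}$ with $n$ large, and fix $L$ larger than the action of $Q$. The even functionals $E_n[w]:=\frac12\|w\|^2-\int F_n(w)$ satisfy the Palais--Smale condition on $H^1_{rad}(\R^N)$.

Fix an orthonormal basis $\{e_j\}$ of this space. Let $Y_k$ and $Z_k$ be the closed spans of $\{e_j\}_{j\le k}$ and $\{e_j\}_{j\ge k}$. By \eqref{F} and the compact embeddings, there are $k$ and $0<R_1<R_2$, independent of $n$, such that
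$$E_n\ge L\ \hbox{ on }Z_k\cap\{\|w\|=R_1\},\qquad E_n\le0\ \hbox{ on }Y_k\cap\{\|w\|=R_2\}.$$
In this situation the fountain minimax theorem \cite[Theorem 3.5]{Wi} gives a critical point $w_n$ with
$$L\le E_n[w_n]\le\max_{Y_k\cap\{\|w\|\le R_2\}}E_n\le R_2^2/2.$$
By \eqref{F}, $\{w_n\}$ is bounded. By Step 1 we may assume that $w_n\to W$ in $H^1$, where $W$ has action at least $L$. The corresponding solutions $u_n$ of \eqref{aux} satisfy
\begin{equation}\label{cn}
c_n:=\|u_n\|_2^2\to\mathfrak c(W)>\mathfrak c(Q).
\end{equation}
Both $K[u_n]$ and $\int G_{\eps_n}(u_n)$ are $O(n)$. So \eqref{en} gives
$$I_{\eps_n}[u_n]\le\frac Cn+C\int_{\{|u_n|<1\}}u_n^2\le\frac Cn+C\int\min\{|w_n|,n^{-1/(p-2)}\}^2\to0.$$

\smallskip
\emph{Step 3: positive solutions.} We claim that there is $\delta>0$ such that, for large $n$, every positive solution of \eqref{aux} with $\eps=\eps_n$ and mass $c_n$ has energy at least $\delta$. Otherwise, along a subsequence, there are such solutions $(\lambda_n',v_n)$ with $I_{\eps_n}[v_n]\to0$. Since $\lambda_n'>0$, they are radial after a translation \cite{GNN}. With $K_n:=K[v_n]$, we have
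$$K_n^\ell\le C\int G_{\eps_n}(v_n)\le C\|v_n\|_{p+\nu}^{p+\nu}\le CK_n^{\ell+N\nu/4}.$$
So $K_n$ and $\|v_n\|_{p+\nu}$ are bounded away from zero.

If $K_n$ were bounded along a subsequence, $v_n$ would have a weak limit $v\ne0$. By \eqref{en} and Fatou's lemma, $\int(1-v)_+^2G_0(v)=0$. This is impossible, because $\{0<v<1\}$ has positive measure.

Hence $K_n\to\infty$. Then $\lambda_n'$ is comparable to $K_n^\ell$, and $\sigma_n$ to $K_n^{\ell-1}$. So $y_n$ is comparable to $1$, and by \eqref{sc} the rescaled functions are bounded in $H^1$. Also $\eps_n\lambda_n'\le CI_{\eps_n}[v_n]\to0$ by \eqref{en}. Thus Step 1 applies. The limit is nonnegative, radial and nontrivial, so it equals $Q$. This gives $c_n\to\mathfrak c(Q)$, contrary to \eqref{cn}, and the claim follows.

\smallskip
\emph{Step 4: conclusion.} Fix a large $n$ with $I_{\eps_n}[u_n]<\delta$. By Step 3 and the strong maximum principle, $u_n$ changes sign. This proves the theorem for the data $(a',b',c_n,g_{\eps_n})$.

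For $\kappa,t,R>0$, the map $u\mapsto tu(\cdot/R)$ is a bijection from the solutions for these data onto the solutions for
$$a=\kappa R^2a',\qquad b=\kappa R^{4-N}t^{-2}b',\qquad c=t^2R^Nc_n,\qquad g(s)=\kappa t\,g_{\eps_n}(s/t).$$
It multiplies all energies by $\kappa t^2R^N$, and $g$ again satisfies (G1) and (G2). Since $bc/a=R^2b'c_n/a'$, we can choose $R$, then $t$, then $\kappa$, so as to obtain the prescribed $a,b,c$. \qed

\end{document}
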